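# A short proof of the Bedford–Kim theorem on symmetric circulant matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be the composition of the matrix inverse and the entrywise inverse, acting on symmetric circulant $q\times q$ matrices. Bedford and Kim expressed its dynamical degree as the square of the spectral radius of an explicit integer matrix. We give a short, self-contained proof for all $q$, by counting prime factors of the iterates. No blow-ups are used. When $q/4$ is a composite integer, we also correct some entries of the matrix printed in their preprint.

## 1. Introduction

Let $I$ be the matrix inverse, $J$ the entrywise inverse, and $K=I\circ J$. We let $K$ act on the projective space $\mathcal{SC}_q$ of complex symmetric circulant $q\times q$ matrices, and study
$$\delta(K|\mathcal{SC}_q)=\lim_n\,(\deg K^n)^{1/n}.$$
We assume $q\ge3$, since otherwise $K$ is linear.

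Anglès d'Auriac, Maillard and Viallet [AMV] found $\delta$ for prime $q$. Bedford and Kim [BK] treated all $q$, and theirs is the only general proof I know of. It constructs three families of blow-ups, according to $q \bmod 4$, and follows every exceptional hypersurface in each. The related problems for circulant, general and symmetric matrices were solved in [BV], [BT] and [Tr].

### Notation

Put $G=\mathbb Z/q$, $p=\lfloor q/2\rfloor$ and $\zeta=e^{2\pi\sqrt{-1}/q}$. Identify a symmetric circulant matrix with its first row, an even function on $G$. These functions form a space $V$ with coordinates $x(0),\dots,x(p)$, and the matrix product is the convolution $*$.

For $S=-S\subset G$, let $1_S$ be its indicator function and $\|S\|=|S\cap\{0,\dots,p\}|$. Put $e_j=1_{\{\pm j\}}$, so that $e_0$ is the identity. The sign $\sim$ means "proportional to".

The Fourier transform $Fx(k)=\sum_{j\in G}x(j)\zeta^{jk}$ satisfies $F^2=q$ and $I=F^{-1}JF$ on $V$. Hence
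$$K\sim f^2,\qquad\text{where } f=F\circ J .$$
Let $d_n$ be the degree of $f^n$ on $\mathbb P(V)$, and let $\lambda=\lim d_n^{1/n}$. Then $\delta=\lambda^2$.

### The matrix

Let $i\in G$ have order $m$. Let $C_i$ be the set of odd multiples of $i$, and put $h=|C_i|$.

* If $4\nmid m$, then $h$ is an odd divisor of $q$.
* If $4\mid m$, then $C_i=C_{q/m}$, and the zero set of $Fe_i(k)=2\cos(2\pi ik/q)$ is $B_i:=C_{m/4}$. Here $\|C_i\|=m/4$ and $\|B_i\|=q/m$, with product $p/2$.

We define a directed graph with sources $\Sigma_0,\dots,\Sigma_p$ by listing the path from each source. Vertices with the same name are identified. We write $C=C_i$, $B=B_i$ and $\bar C=G\setminus C$.

| Case | Condition | Path |
|---|---|---|
| (a) | $4\nmid m,\ h\le q/3$ | $\Sigma_i\to A_i\to P_C$ |
| (b) | $4\nmid m,\ h=q/2$ | $\Sigma_i\to A_i\to P_C\to Q_{\bar C}\to P_{\bar C}\to Q_C\to P_C\to\cdots$ |
| (c) | $4\nmid m,\ h=q$ | $\Sigma_i\to A_i\to A_i'\to A_i''\to P_{\{\pm i\}}$ |
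| (d1) | $m=4$ | $\Sigma_i\to\Gamma_B$ |
| (d2) | $4\mid m,\ 4<m<q$ | $\Sigma_i\to\Gamma_B\to\Gamma_C\to\Gamma_B\to\cdots$ |
| (d3) | $4\mid m,\ 4<m=q$ | $\Sigma_i$ |

Each vertex has at most one outgoing arrow. Each vertex $X$ also has a *label* $Z(X)\subset G$:
$$Z(\Sigma_i)=\{\pm i\},\qquad Z(P_S)=G\setminus S,\qquad Z(\Gamma_S)=S,$$
and all other labels are empty. Throughout, $X$ denotes any vertex and $Y$ a vertex that is not a source.

Take the free abelian group on a symbol $H$ and the vertices $Y$. Define elements $\Sigma_j$ and an endomorphism $M$ by
$$\Sigma_j=H-\sum_{Y:\,j\in Z(Y)}Y,\qquad MY=\sum_{X\to Y}X,\qquad MH=pH-\sum_{Y:\,Z(Y)\ne\emptyset}(\|Z(Y)\|-1)\,Y .$$

**Theorem.** *For every $q\ge3$, the degree $d_n$ is the $(H,H)$ entry of $M^n$, and $\delta(K|\mathcal{SC}_q)=\rho^2$, where $\rho$ is the spectral radius of $M$.*

### Comparison with [BK]

Formula numbers refer to the December 2005 preprint. I have not compared them with the journal version. The dictionary is as follows.

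* Their $E_i,V_i,AV_i$ are our $P_{\{\pm i\}},A_i',A_i''$, and their $AP_e,AP_o$ are our $Q$'s.
* Their divisor over the space of functions supported on $C$ is our $P_C$.
* Their $A_{p/2}$ is our $\Gamma_{C_1}$. For a divisor $g$ of $q/4$ with $1<g<q/4$, their $\Gamma_g$ is our $\Gamma_{C_g}$.

For odd $q$, $M$ is exactly the matrix of their (4.3–7) and Theorem 4.4. For $q\equiv2\pmod 4$, it is the matrix (5.6–12) modulo their classes $P_r$. Those classes map to $0$, so they do not affect the spectral radius.

For $4\mid q$, $M$ is the matrix (6.5–12) with three corrections. These concern only the $\Gamma_g$, so they are vacuous unless $q/4$ is composite. Write $\check g=q/(4g)$.

1. In (6.9) and (6.11), the image of $\Gamma_{\check g}$ needs the extra term $\Gamma_g$. Compare their Lemma 6.12.
2. In (6.10) and (6.11), the class of $\Sigma_i$ must subtract every $\Gamma_g$ for which $i/g$ is an odd integer.
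3. In (6.12), the multiplicity of $\Gamma_g$ is $\check g-1$, as in their Appendix D.

Some correction is unavoidable. For $q=16$, $\rho=7.081\ldots$ is the largest root of $x^3-7x^2-x+3$, while the printed formulas give $7.112\ldots$.

### What is new

The contribution is the proof. One counting argument (§2) replaces the blow-ups, Picard groups and algebraic stability, for all $q$ at once. It needs only leading terms of expansions at the coordinate hyperplanes (§4).

The real difficulty is to show that these leading terms never vanish unexpectedly. In cases (a) and (b), invariant lines and a degree inequality replace the "hooks" and cyclotomic identities of [BK]. Only $q=9$ needs an extra computation. In case (d), one convolution identity suffices.

Several ideas are borrowed. Counting factors along singularity patterns goes back to [BV], [AMV] and Halburd [H]; see [ASW] and [Ta] for recent higher-dimensional methods. The map $f$ and the $\pm1$-valued inverse of $e_i$ appear in [AMV] and [BK]. The lines used in case (b) come from [BK, Lemma 5.7], and the prime in Lemma 3 comes from [BK, Lemma 6.10]. No result of these papers is assumed.

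## 2. Counting factors

Represent $f^n$ by a vector $x_n$ of coprime homogeneous polynomials of degree $d_n$. None of them is zero, since $f$ is birational. For an irreducible homogeneous polynomial $\pi$, let $\nu_n(j)$ be the exponent of $\pi$ in $x_n(j)$.

A *flow* places finitely many tokens on sources at each time $n\ge0$. Each token then advances one arrow per unit of time, and disappears if its path has ended.

**Proposition.** *For each $\pi$ there is a flow with the following property. At each time $n$, the function $\nu_n$ is the sum of $1_{Z(X)}$ over all tokens, where $X$ is the token's position. Moreover, the nonempty labels in this sum have a common point.*

We prove this in §4. Here we deduce the Theorem from it.

### The degrees

Superpose the flows of all $\pi$ (up to scalars), each taken $\deg\pi$ times. Let $c_n(X)$ be the number of tokens at $X$ at time $n$.

If $L$ is the least common multiple of the coordinates of $x_n$, then the polynomials $L/x_n(j)$ are coprime. So $\deg L=d_n+d_{n+1}$. The exponent of $\pi$ in $L$ is $\max_j\nu_n(j)$, which by the Proposition counts the tokens of $\pi$ with nonempty label. Thus, for every $j$,
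$$d_n=\sum_{X:\,j\in Z(X)}c_n(X),\qquad d_n+d_{n+1}=\sum_{X:\,Z(X)\ne\emptyset}c_n(X).\tag{1}$$
Sum the first identity over $0\le j\le p$ and subtract the second:
$$pd_n-d_{n+1}=\sum_{X:\,Z(X)\neq\emptyset}(\|Z(X)\|-1)\,c_n(X).\tag{2}$$

Define linear forms $\varphi_n$ by $\varphi_n(H)=d_n$ and $\varphi_n(Y)=c_n(Y)$. By (1), $\varphi_n(\Sigma_j)=c_n(\Sigma_j)$. The motion of the tokens and (2) now say that $\varphi_{n+1}=\varphi_n\circ M$. Since $\varphi_0$ is the $H$-coordinate, $d_n=(M^n)_{HH}$. In particular $\lambda\le\rho$.

It remains to exclude $\lambda<\rho$. Two crude estimates do this.

### If $q=6$ or $q\ge8$, then $\rho\ge(p+1)/2$

For $q=6$, the vector
$$6H-4(P_{\{0\}}+P_{\{3\}})-2(A_0+A_3+P_{C_1}+P_{C_2})-(A_1+A_2+Q_{C_1}+Q_{C_2})$$
is an eigenvector with eigenvalue $2$.

For $q\ge8$, put $s=2/(p+1)\le2/5$. Along any path, average $\|Z\|-1$ over the steps $k\ge0$ with nonempty label, giving step $k$ the weight $s^k$. The average is at most

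* $(p-1)s^2/(1+s^2)$ in cases (a)–(c);
* $(p/2-1)s/(1+s)$ in cases (d1) and (d3);
* $(p/4-1)s$ in case (d2), where $\|B\|,\|C\|\le p/4$.

Each bound is at most $\theta=(p-1)s/(2+2s)$. If $\Delta=\sum d_ns^n$ were finite, then (1) and (2) would give
$$(p+1)\Delta\le(1+\theta)\sum_n(d_n+d_{n+1})s^n<(1+\theta)(1+1/s)\Delta=(p+1)\Delta .$$
So $\Delta=\infty$, and $\rho\ge\lambda\ge1/s$.

### Proof that $\lambda=\rho$

Suppose $Mv=\mu v$ with $v\ne0$ and $|\mu|=\rho>\lambda$. Put $r=1/\rho<1$.

By (1), at most $(p+1)(d_0+\dots+d_n)$ tokens are placed up to time $n$. So $\varphi_n(v)=\mu^n\varphi_0(v)$ grows at rate at most $\lambda$, which forces $\varphi_0(v)=0$. Thus $v$ is a combination of the $Y$, and the vectors $(M-\mu)Y$ span a subspace of codimension at least $2$.

Choose a complex linear form $\psi\ne0$ that vanishes on this subspace and on
$$U=H-\sum_{Y:\,\|Z(Y)\|>(p+1)/2}Y .$$
Iterating $\psi(Y)=\mu^{-1}\sum_{X\to Y}\psi(X)$ gives $\psi(Y)=\sum\mu^{-k}\psi(\Sigma_i)$. The sum is over all $(i,k)$ such that $Y$ is the vertex $Y_{i,k}$ reached from $\Sigma_i$ in $k$ steps. In particular, the $\psi(\Sigma_i)$ are not all zero.

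Put $z(Y)=\min(\|Z(Y)\|,\ p+1-\|Z(Y)\|)$. Each $Y$ occurs in exactly $z(Y)$ of the vectors $\Sigma_j-U$, with coefficient $\pm1$. Therefore
$$\sum_j|\psi(\Sigma_j)|\le\sum_i w_i\,|\psi(\Sigma_i)|,\qquad\text{where } w_i=\sum_{k\ge1}z(Y_{i,k})\,r^k .$$

This is a contradiction once every $w_i<1$. For $q=3,4,5,7$, each $w_i$ is $r$, $r^2$ or $r^4$. For all other $q$ we have $r\le2/(p+1)\le1/2$. Then
$$w_i\le\frac{p+1}2\cdot\frac{r^2}{1-r^2}\le\frac23\ \text{ in cases (a)–(c)},\qquad w_i\le\frac{pr}2<1\ \text{ in cases (d1)–(d3)}.$$
This proves the Theorem, given the Proposition. ∎

## 3. Non-vanishing

Vectors may have entries in any extension field of $\mathbb C$. A *generic* point of an irreducible complex variety is one that satisfies only the equations of that variety.

Call symmetric subsets $S,S'$ of a cyclic group of order $N$ *partners* if $1_S*1_{S'}-e_0$ is constant. Put
$$[S,\xi]=1_S+\frac{\xi-|S|}{N},\qquad \kappa_S=2|S|-N .$$
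The values of $[S,\xi]$ have sum $\xi$.

**Lemma 1.** *Let $S,S'$ be partners. If $\xi\ne0$, then $I[S,\xi]=[S',1/\xi]$. If $\xi\notin\mathbb Z$, then $[S,\xi]$ has no zero and $J[S,\xi]\sim[S,\kappa_S-\xi]$.*

*Proof.* A function is determined by its sum and its class modulo the ideal of constant functions. Both are multiplicative under convolution, which gives the first claim. For the second, $J(1_S+c)\sim1_S-1-c$ whenever $c\ne0,-1$. ∎

Let $T\subset V$ be the set of functions without zeros. Call $z$ *regular* if $z,fz,f^2z,\dots$ all have no zeros.

**Lemma 2.** *Suppose $4\nmid m$ and $3\le h\le q/3$. Then a generic point of $W=\{z\in V: Fz=0\text{ on }C_i\}$ is regular.*

*Proof.* Let $W_0=W$, and let $W_{k+1}$ be the Zariski closure of $f(W_k\cap T)$. Each $W_k$ is an irreducible cone or is empty. We need every $W_k$ to meet $T$, so it suffices to find one regular point in one $W_k$.

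*Step 1: a regular point.* By hypothesis, $q=9$, or $q\ge15$ is odd, or $q\ge12$ is even. Let $a=4$ if $q$ is odd. If $q$ is even, let $a$ be the odd one of $p-1,p-2$. Then $a>1$ is prime to $q$. Let $a'\in(0,q)$ be its inverse modulo $q$, and put
$$S=G\setminus\{-b,\dots,b\},\qquad 2b+1=q-a .$$

We use the identity familiar from cyclotomic units:
$$\{0,\dots,a-1\}+a\{0,\dots,a'-1\}=\{0,\dots,aa'-1\},$$
where each sum occurs once. Since $S$ is an interval of length $a$, some translate $S'$ of $a\{0,\dots,a'-1\}$ makes $1_S*1_{S'}-e_0$ constant. By uniqueness of inverses modulo constants, $S'=-S'$. So $S$ and $S'$ are partners.

For $|\xi|>1$, Lemma 1 shows that $f$ acts, up to scalars, by
$$F[S,\xi]\ \mapsto\ [S',1/\xi]\ \mapsto\ F[S',\kappa_{S'}-1/\xi],$$
and that the first two vectors lie in $T$. The same holds with $S$ and $S'$ exchanged. The condition $|\xi|>1$ persists whenever $|\kappa_S|,|\kappa_{S'}|\ge2$. We check the three cases.

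* For even $q$, both $\kappa_S$ and $\kappa_{S'}$ are even and nonzero.
* For odd $q\ge15$, we have $\kappa_S=8-q$, and $\kappa_{S'}$ is odd. If $\kappa_{S'}=\pm1$, then $1\equiv4a'\equiv\pm2\pmod q$, which is false.
* For $q=9$, we have $\kappa_{S'}=5$ and $\kappa_S=-1$. The parameter is then alternately $>4$ and $<-1$.

So in all cases $F1_S=F[S,a]$ is regular.

*Step 2: if $q\neq9$, then $F1_S\in W_1$.* For odd $q\ge15$ we have $b=(q-5)/2\ge q/3\ge h$. For even $q$ we have $b\ge q/4\ge h$. So $S$ avoids $0,\dots,h$.

The set $C_i$ is a translate of the subgroup of order $h$ by some $c$ with $2c=0$. Hence $W$ is defined by the equations
$$\sum_{k\in G,\ k\equiv l\ (\mathrm{mod}\ h)}\zeta^{ck}z(k)=0,\qquad 0\le l<h/2 .$$
Each of $z(0),\dots,z(p)$ occurs in exactly one equation, and equation $l$ contains both $z(l)$ and $z(h-l)$. So any values of $z(h+1),\dots,z(p)$ extend to a point of $W$ with $z(0),\dots,z(h)$ nonzero.

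Choose $z\in W$ with zero set exactly $S$, and $z'\in W$ equal to $1$ on $S$. Then $\varepsilon f(z+\varepsilon z')\to F1_S$ as $\varepsilon\to0$.

*Step 3: if $q=9$, then $F1_S\in W_3$.* Here $S=\{\pm3,\pm4\}$. Write $u_j=u(j)$ and $\hat u=Fu$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $u_1,u_2,u_4$.

The numbers $\omega_k=\zeta^k+\zeta^{-k}$, $k=1,2,4$, are the roots of $s^3-3s+1$. For these $k$ we have $\hat u_k=u_0-u_3+\sum_{j=1,2,4}\omega_{jk}u_j$. One finds
$$\hat u_0=u_0+2u_3+2\sigma_1,\qquad \hat u_3=u_0+2u_3-\sigma_1,\qquad \sigma_2(\hat u)=3\big((u_0-u_3)^2-\sigma_1^2+3\sigma_2\big).\tag{3}$$
Since $W=\{z_0+2z_3=\sigma_1(z)=0\}$, the set $W_1$ is the irreducible quadric $\{w:2\hat w_0+\hat w_3=\sigma_2(\hat w)=0\}$.

For $\tau\in\mathbb C$, consider four homogeneous equations in the five unknowns $u_j$:
$$\sigma_1=\tau(u_0+2u_3),\qquad\sigma_2=-\tau u_3(2u_0+u_3),\qquad\sigma_3=\tau u_0u_3^2,\qquad\hat u_4=\hat u_3 .$$
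They have a solution of norm $1$. If a solution $u$ lies in $T$, then $w=Ju$ satisfies $\sigma_1(w)=-w_0-2w_3$ and $\sigma_2(w)=w_3(2w_0+w_3)$. By (3), $w\in W_1$, and so $\hat u=fw\in W_2$.

Take a convergent sequence of solutions of norm $1$ with $\tau\to1$ and $\tau\ne1$. By (3), its limit satisfies
$$\hat u_3=\hat u_4=0,\qquad\hat u_0=3(u_0+2u_3),\qquad\hat u_1\hat u_2=-18u_3(2u_0+u_3).$$

We claim that $u_0u_3(u_0+2u_3)(2u_0+u_3)\ne0$ at the limit. Otherwise, since $u_0=u_3=0$ would force $u=0$, we can scale $(u_0,u_3)$ to $(1,0)$, $(0,1)$, $(2,-1)$ or $(1,-2)$. Then $u_1,u_2,u_4$ are the roots of a monic integer cubic congruent to $s^2(s+1)$ or $s(s+1)^2$ modulo $2$. Modulo a prime above $2$, one or two of them equal $1$ and the rest equal $0$. Since $\omega_1+\omega_2+\omega_4=0$, we get $\hat u_4\equiv1+\omega_k$ for some $k$. This is nonzero, because $s^3-3s+1$ has no root in $\mathbb F_2$. The contradiction proves the claim.

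So the limit lies in $T$, and there $\hat u_0\hat u_1\hat u_2\neq0$. Far along the sequence, $\hat u_3=\hat u_4=(1-\tau)(u_0+2u_3)$ is nonzero and tends to $0$. Hence $\hat u\in W_2\cap T$ and $\hat u_3\,f(\hat u)\to F1_S$. ∎

Now let $4\mid m$, and write $C=C_i$ and $B=B_i$. Let $V_C\subset V$ consist of the functions supported on $C$. Then
$$FV_C=\{y\in V: y(k+m/2)=-y(k)\text{ for all }k\}.$$
Every such $y$ vanishes on $B$. Indeed, for $k\in B$, $2k$ is an odd multiple of $m/2$, so $y(k)=-y(-k)=-y(k)$. The function $Fe_i$ shows that there is no other common zero.

Let $J^\circ$ invert the nonzero values of a function, and put $f^\circ=FJ^\circ$. Since $J^\circ$ preserves $V_C$ and $FV_C$, the map $f^\circ$ sends each of these spaces birationally to the other. The same holds with $B$ and $C$ exchanged.

**Lemma 3.** *Start with $y=e_i$ and repeat the following step. Put $\alpha=f^\circ(Fy)\in V_C$. Replace $y$ by $J^\circ\alpha$ if $\alpha$ has no zero on $C$, and by $e_j$ if its zeros on $C$ are $\pm j$.*

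*Then at every stage $Fy$ has no zero off $B$, and $\alpha$ has at most one pair $\pm j$ of zeros on $C$. Such a $j$ has order $m$.*

*Proof.* For $m=4$ the space $V_C$ is spanned by $e_i$, and the claim is clear. Let $m\ge8$. For $j$ of order $m$, define $s_j\in V_C$ by
$$s_j(kj)=(-1)^{(k-1)/2}\,(m/2-k)\qquad(k\text{ odd},\ 0<k<m).$$
Adding neighbouring values gives $e_j*s_j=me_0-2\chi$, where $\chi(2kj)=(-1)^k$ and $\chi=0$ elsewhere. Translation by $2j$ negates $\chi$, so $F\chi$ is supported on $B$. Therefore
$$Fe_j\cdot Fs_j=m\quad\text{off }B.\tag{4}$$

By Bertrand's postulate there is a prime $\ell$ with $m/4<\ell<m/2$. It is odd and does not divide $m$. On $C$, it divides $s_j$ only at $\pm j'$, where $j'=(m/2-\ell)j$ again has order $m$.

Work in the localization of $\mathbb Z[\zeta]$ at a prime above $\ell$. The map $F:V_C\to FV_C$ preserves integrality. So does its inverse, which is an average over one period of length $m$.

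Suppose that, after scaling, $y$ is integral and $y\equiv e_j$ modulo this prime, with $j$ of order $m$. By (4), the values of $Fy$ off $B$ are units, and
$$\alpha\sim F^{-1}J^\circ Fy\equiv s_j/m .$$
The values of this vector on $C$ are units except at $\pm j'$. Whether or not $\alpha(j')=0$, the next $y$ is therefore congruent to $e_{j'}$ after scaling. Induction completes the proof. ∎

## 4. Proof of the Proposition

Call a time $n>0$ *free* if $f^n$ maps $\{\pi=0\}$ dominantly to a hypersurface $\{\pi'=0\}$. Since $f^n$ is birational, it then identifies the local rings of these two hypersurfaces. So the sequence $\nu_n,\nu_{n+1},\dots$ for $\pi$ is the sequence $\nu_0,\nu_1,\dots$ for $\pi'$. It therefore suffices to construct the flow until a free time, and then start again.

If $\pi$ is not a coordinate, then $\nu_0=0$. Time $1$ is free, because $f$ is an open embedding on $T$.

So let $\pi=t=x(i)$. Then $\nu_0=e_i$, and we place one token on $\Sigma_i$. We expand in powers of $t$. The $\nu_n(j)$ are the orders of the coordinates of any multiple of $x_n$ whose least order is $0$. With a new indeterminate $c$,
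$$Jx_0\sim t(1+ct)Jx_0=e_i+tu+O(t^2),$$
where $u(\pm i)=c$ and $u(j)=1/x(j)$ otherwise. Thus $u$ is generic in $V$.

### The cases with $4\nmid m$

The inverse of $e_i$ is proportional to a function $v$ that equals $\pm1$ on $C=C_i$ and $0$ elsewhere. For $m\le2$, take $v=e_i$. Otherwise put $v((2k+1)i)=(-1)^k$ for $0\le k<h$. Since $h$ is odd, $e_i*v=2e_0$.

So $Fe_i$ has no zero, and $\nu_1=0$. Next,
$$x_2\sim I\big(e_i+tu+O(t^2)\big)\sim v+tu'+O(t^2),$$
where $u'$ is a nonzero constant times $v*v*u$, and hence is generic. Thus $\nu_2=1_{\bar C}$.

**Case (a).** At $t=0$, a multiple of $Jx_2$ is generic among the functions vanishing on $C$. So a multiple of $x_3$ reduces to a generic point of $W=\{z:Fz=0\text{ on }C\}$. If $h=1$, then $W$ is a hyperplane and time $3$ is free. If $h\ge3$, then Lemma 2 gives $\nu_n=0$ for all $n\ge3$.

**Case (b).** Here $p$ is odd, and $C$ is a coset of $G'=2G\cong\mathbb Z/p$. Translation by $p$ is convolution with $e_p$, and it commutes with $I$ and $J$. Up to this translation, $x_2$ is proportional to
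$$y=\alpha+t\,e_p*\beta,$$
where $\alpha,\beta$ are power series in $t$ supported on $G'$. At $t=0$, $\beta$ is generic and $\alpha=2Ie_j$, where $j$ is the even one of $i,i+p$.

Applying $I$ and $J$ to $\alpha,\beta$ within $G'$, we have
$$Jy\sim e_p*(J\beta+t\,e_p*J\alpha),\qquad IJy\sim e_p*(\alpha'+t\,e_p*\beta'),$$
where at $t=0$
$$\alpha'=IJ\beta,\qquad\beta'=-\alpha'*\alpha'*J\alpha.\tag{5}$$
So $\nu_2,\nu_3,\dots$ is the required sequence $1_{\bar C},0,1_C,0,1_{\bar C},\dots$, under one condition. Throughout the recursion (5), $\alpha$ and $\beta$ must have no zeros on $G'$, and $J\beta$ must be invertible. It suffices to verify this for one specialization of the initial $\beta$.

In $G'$, the set $S$ where the initial $\alpha$ equals $1$ is a partner of $S'=\{\pm j\}$, and $\alpha\sim[S,1/2]$. Take $\beta=[S,\eta_0]$ with $\eta_0$ an indeterminate. By Lemma 1 and its proof, (5) sends $([S,\xi],[S,\eta])$ to $([S',\xi'],[S',\eta'])$ up to scalars, where
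$$\xi'=\frac1{\kappa_S-\eta},\qquad\eta'=\xi'^{\,2}(\kappa_S-\xi).$$
The same holds with $S$ and $S'$ exchanged.

Consider degrees as rational functions of $\eta_0$. If $\xi\notin\mathbb Z$ and $\deg\eta>\deg\xi$, as is true initially, then
$$\deg\eta'\ge2\deg\eta-\deg\xi>\deg\eta=\deg\xi'>0 .$$
So all later parameters are nonconstant, and Lemma 1 gives the condition.

**Case (c).** Here $v=\pm1$ everywhere, so $Jx_2\sim v-tu'+O(t^2)$. Repeating the first two steps with $v$ in place of $e_i$ gives $\nu_3=0$ and $x_4\sim e_i+tu''+O(t^2)$, with $u''$ generic. So $\nu_4=1_{G\setminus\{\pm i\}}$. A multiple of $Jx_4$ reduces to a generic point of a coordinate hyperplane, so time $5$ is free.

### The cases with $4\mid m$

Let $(D,D')$ be $(B,C)$ for odd $n$ and $(C,B)$ for even $n$. We show by induction that, for $n\ge1$,
$$x_n\sim\begin{cases}t^{a_n}(\alpha+O(t))&\text{on }D,\\ \beta+O(t)&\text{off }D,\end{cases}\tag{6}$$
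where $a_n\ge1$, $0\ne\alpha\in V_D$, and $\beta\in FV_{D'}$ has no zero off $D$. For $n=1$ this holds with $a_1=1$, $\beta=Fe_i$, and $\alpha=1_B\cdot Fu$, which is generic in $V_B$.

Suppose first that $\alpha$ has no zero on $D$. Then $\nu_n=a_n1_D$. A multiple of $Jx_n$ equals $J^\circ\alpha+O(t)$ on $D$ and $t^{a_n}(J^\circ\beta+O(t))$ off $D$. The Fourier transform of the part on $D$ vanishes identically on $D'$. So $x_{n+1}$ has an expansion (6), with $a_{n+1}=a_n$ and with $(\alpha,\beta)$ replaced by $(f^\circ\beta,f^\circ\alpha)$.

Suppose next that the zeros of $\alpha$ on $D$ are exactly $\pm j$. Then $\nu_n=a_n1_D+b_ne_j$ for some $b_n\ge1$. The same computation applies, with $a_{n+1}=a_n+b_n$ and with a nonzero multiple of $e_j$ in place of $J^\circ\alpha$.

Thus the leading terms form two independent orbits. The orbit of $1_B\cdot Fu$ consists of generic points of $V_B$ and $FV_B$, so it has only the forced zeros. The orbit of $Fe_i$ is, up to scalars, the one in Lemma 3. Hence the two alternatives above are exhaustive, and the new $\beta$ never vanishes off $D'$. This completes the induction.

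We conclude that
$$\nu_n=a_n1_B\quad(n\text{ odd}),\qquad\nu_n=a_n1_C+b_ne_{j_n}\quad(n\ge2\text{ even}),\qquad a_{n+1}=a_n+b_n .$$
Here $b_n\ge0$, $b_n=0$ for odd $n$, and $j_n\in C$ has order $m$, so it has the same sets $B$ and $C$ as $i$.

Place $b_n$ new tokens on $\Sigma_{j_n}$ at time $n$. In case (d2), this is the required flow.

In case (d1) we have $C=\{\pm q/4\}$, and in case (d3) we have $B=\{\pm q/4\}$. In both, the other set is $C_1$. The tokens disappear just when they should take the label $\{\pm q/4\}$. At that time we place the same number of tokens on $\Sigma_{q/4}$, which has this label and leads to $\Gamma_{C_1}$.

The occupied labels are nested at every time, so the nonempty ones have a common point. This proves the Proposition, and with it the Theorem. ∎

**Numerical check.** For $q=6,8,9,12$ the Theorem gives $\delta=4$ and $\delta\approx10.332,\ 12.833,\ 25.813$. These agree with the values inferred from computation in [AMV, Table 1].
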